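\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{Exponentially many twin-free tournaments do not help to force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of tournaments is quasirandom-forcing if only quasirandom sequences of tournaments
contain all its members with the same limit densities as random tournaments do.
Hancock et al.\ [European J. Combin. 108 (2023), 103632] showed that a single tournament $H$ is
quasirandom-forcing only if it is transitive or it is one particular $5$-vertex tournament.
We show that this classification does not change when the densities of $4^{k-o(k)}$ randomly chosen
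twin-free $k$-vertex tournaments are prescribed together with that of $H$, and that the base $4$ is
best possible. If $H$ has at least four vertices and $k$ is large, the classification also withstands
every choice of $2^{k/15}$ twin-free tournaments with at least $k$ vertices.
The smallest quasirandom-forcing family of such tournaments has $2^{\Theta(k)}$ members.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of quasirandomness, which originates in the work of R\"odl~\cite{Rod86},
Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89}, seeks deterministic conditions
that make a large structure resemble a random one. Often, it is enough to count a few
substructures, and one may ask how many are needed; see~\cite{Kur22} for the case of permutations.
We study this question for tournaments, whose quasirandomness was first considered by Chung and
Graham~\cite{ChuG91}.

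A sequence of tournaments of growing orders is \emph{quasirandom} if the density of each tournament
tends to its expected density in a random tournament. A family $\GG$ is \emph{quasirandom-forcing}
if it suffices to verify this for the members of $\GG$. The one-element families with this property
are known. They are formed by the transitive tournaments $T_n$ with $n\ge4$, see~\cite{CorR17}
and~\cite[Exercise 10.44]{Lov93}, and by the tournament $F_5$ of Coregliano, Parente and
Sato~\cite{CorPS19}, which arises from the transitive tournament on $1,\dots,5$ by reversing the
edges $13$ and $35$. Buci\'c, Long, Shapira and Sudakov~\cite{BucLSS21} excluded all other
tournaments with at least seven vertices, and Hancock et al.~\cite{Han23} completed the
classification.

Later work concerns nearly regular tournaments or, equivalently, pairs $\{C_3,G\}$ where $C_3$ is the
cyclic triangle. Noel, Ranganathan and Simbaqueba~\cite{NoeRS26} treated $G$ with at most five
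vertices and asked whether the pair is quasirandom-forcing for almost every $G$. Kr\'al', Krnc,
Ku\v cer\'ak, Lidick\'y and Volec~\cite{KraKKLV26} gave a negative answer: if $G$ has at least ten
vertices, then the pair is quasirandom-forcing exactly when $G$ is transitive or a blow-up of $C_3$
with transitive parts.

We show that the classification from~\cite{Han23} persists when exponentially many further densities
are prescribed. Two vertices are \emph{twins} if each of the remaining vertices is joined to both in
the same direction, and a tournament without such a pair is \emph{twin-free}; almost all tournaments
are twin-free. Logarithms are binary, and a.a.s.\ means with probability tending to one as
$k\to\infty$.

\begin{theorem}
\label{thm:random}
Let $\GG$ consist of $m=m(k)$ tournaments chosen independently and uniformly among the twin-free
tournaments on $\{1,\dots,k\}$.
\begin{enumerate}
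\item[(i)] Let $H$ be any fixed tournament. If $m\le 4^{k-5\sqrt{k\log k}}$, then a.a.s.\ the family
$\{H\}\cup\GG$ is quasirandom-forcing if and only if $H$ is $F_5$ or $T_n$ with $n\ge4$.
\item[(ii)] There is a fixed non-transitive tournament $H_0\ne F_5$ such that if $m\ge k^74^k$, then
a.a.s.\ the family $\{H_0\}\cup\GG$ is quasirandom-forcing.
\end{enumerate}
\end{theorem}

The case $m=0$ of (i) is the theorem of Hancock et al., whose constructions we use, and the case
$H=C_3$, $m=1$ corresponds to the question from~\cite{NoeRS26}. Our second result needs no randomness and allows
tournaments of different orders.

\begin{theorem}
\label{thm:all}
Let $H$ be a tournament with at least four vertices and let $k$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\GG$ is any family of at most $2^{k/15}$ twin-free tournaments, each with at least $k$
vertices, then $\{H\}\cup\GG$ is quasirandom-forcing if and only if $H$ is transitive or $H=F_5$.
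\item[(ii)] Some family of at most $2^{k+1}$ twin-free tournaments, each with at least $k$ vertices,
is quasirandom-forcing.
\end{enumerate}
\end{theorem}

Twins cannot be allowed in Theorem~\ref{thm:all}(i), since Proposition~\ref{prop:pairs} below gives
quasirandom-forcing pairs of arbitrarily large non-transitive tournaments. We leave two questions
open. One is the best base of the exponential in Theorem~\ref{thm:all}. The other is whether $H_0$
can be omitted in Theorem~\ref{thm:random}(ii); without it, we prove quasirandomness only up to an
error that vanishes as $k\to\infty$ (Proposition~\ref{prop:close}).

Section~\ref{sec:prelim} collects notation and the results that we quote. Section~\ref{sec:general}
contains the arguments that establish forcing, and so the second parts of both theorems. The first
parts are proven by the two constructions in Section~\ref{sec:constr}.

\section{Preliminaries}
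\label{sec:prelim}

We set $[k]=\{1,\dots,k\}$ and denote the order of a tournament $G$ by $|G|$. An \emph{embedding} is
an injective map preserving the directions of edges. The tournament $G\To G'$ is the disjoint union
of $G$ and $G'$ with all remaining edges directed from $G$ to $G'$.

A \emph{tournamenton} is a measurable function $W:\Omega^2\to[0,1]$ with $W(x,y)+W(y,x)=1$, where
$\Omega$ is a standard probability space; atoms are allowed, as $W$ can be pulled back to $[0,1]$.
It is \emph{regular} if $\int W(x,y)\dd y=1/2$ for almost every $x$. A \emph{$W$-random} tournament
is obtained by sampling independent points $x_v\in\Omega$ and directing each edge independently from
$u$ to $v$ with probability $W(x_u,x_v)$. Let
\[t(G,W)=\int\prod_{uv\in E(G)}W(x_u,x_v)\dd x\qquad\mbox{and}\qquad
\tau(G,W)=2^{\binom{|G|}{2}}\,t(G,W).\]
So $t(G,W)$ is the probability that the $W$-random tournament on $V(G)$ equals $G$. We write
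$W\equiv1/2$ if $W=1/2$ almost everywhere. A family $\GG$ is quasirandom-forcing if and only if
$W\equiv1/2$ whenever $\tau(G,W)=1$ for all $G\in\GG$, see~\cite{Han23,NoeRS26}.

We use the following known results.
\begin{enumerate}
\item[(A)] Every $W$ satisfies $\tau(T_n,W)\ge1$ for all $n$~\cite{CorR17,Lov93} and
$\tau(F_5,W)\le1$~\cite{CorPS19}. For $F_5$, and for $T_n$ with $n\ge4$, equality holds only if
$W\equiv1/2$. If $W$ is regular and $|H|\le3$, then $\tau(H,W)=1$, see~\cite{NoeRS26}.
\item[(B)] If $H\ne F_5$ is non-transitive and $|H|\ge4$, then $\tau(H,W)>1$ for some $W$. Such
tournamentons are exhibited in the proof of the classification~\cite{BucLSS21,CorPS19,Han23}.
\item[(C)] Every tournament $G$ satisfies $|\Aut(G)|\le3^{(|G|-1)/2}$~\cite{Dix67}.
\item[(D)] The Poincar\'e--Miranda Theorem, see~\cite{Kul97}: let $g_0,\dots,g_m$ be continuous real
functions of $p=(p_0,\dots,p_m)\in[0,1]^{m+1}$ such that $g_i(p)\le1$ if $p_i=0$ and $g_i(p)\ge1$ if
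$p_i=1$. Then $g_0(p)=\dots=g_m(p)=1$ for some $p$.
\end{enumerate}

Fix $W$ and a vertex $v$ of a tournament $G$. For $x\in\Omega^{V(G-v)}$, let $L(x)$ be the product of
$2W(x_u,x_{u'})$ over the edges $uu'$ of $G-v$. Let $\varphi_x(z)$ be the analogous product over the
edges incident with $v$, where $x_v=z$, and let $f(x)=\int\varphi_x$. If $f(x)>0$, then $W_x$ denotes
$W$ considered with the probability measure of density $\varphi_x/f(x)$. If $G[v\to M]$ is obtained
by substituting a tournament $M$ for $v$, then
\begin{equation}
\label{eq:subst}
\tau(G[v\to M],W)=\int L(x)\,f(x)^{|M|}\,\tau(M,W_x)\dd x,
\end{equation}
where the integrand is zero if $f(x)=0$.

The next proposition lets us adjust the density of $H$ while keeping a part of the space free for
other purposes.

\begin{proposition}
\label{prop:frame}
Let $H\ne F_5$ be non-transitive with $|H|\ge4$. There exist a tournament $S$, a real
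$\eta\in(0,1/10]$ and probability vectors $w^p\in[0,1/10]^{V(S)}$, depending continuously on
$p\in[0,1]$, with the following property. Suppose that $0\le q\le\eta$, that $V_a$, $a\in V(S)$, are
disjoint sets of measures $(1-q)w^p_a$, and that $W=1$ on $V_a\times V_b$ for every edge $ab$ of $S$.
Then $\tau(H,W)<1$ if $p=0$, and $\tau(H,W)>1$ if $p=1$.
\end{proposition}

\begin{proof}
Let $h=|H|$. By (B), there is a tournament $S_1$ with at least ten vertices such that a random map
from $V(H)$ to $V(S_1)$ is an embedding with probability $\beta>2^{-\binom h2}$. Choose a transitive
tournament $S_0$ with at least ten vertices and $\eta\le1/10$ so that
\[h\eta+h^2/|S_0|<2^{-\binom h2}<(1-\eta)^h\beta .\]
Let $S=S_0\To S_1$, let $w^0$ and $w^1$ be uniform on $S_0$ and $S_1$, respectively, and let
$w^p=(1-p)w^0+pw^1$. The second inequality settles the case $p=1$. If $p=0$, then each copy of $H$
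has a point outside all the sets $V_a$ or two points in one of them, and the first inequality applies.
\end{proof}

\section{General arguments}
\label{sec:general}

For a tournamenton $W$, we write
\[U=2W-1,\qquad K(y,y')=\int U(z,y)U(z,y')\dd z,\qquad \sigma(W)=\iint K^2 .\]
The norm of $U$ as an operator on $L^2(\Omega)$ is at most $\sigma(W)^{1/4}$. In particular,
$\sigma(W)=0$ only if $W\equiv1/2$. This section is devoted to Theorem~\ref{thm:all}(ii) and to the
three propositions below, the first two of which together give Theorem~\ref{thm:random}(ii).

\begin{proposition}
\label{prop:close}
Fix $\eps\in(0,1)$ and let $\GG$ be as in Theorem~\ref{thm:random} with $m\ge k^74^k$. A.a.s.\ the
following holds for every $W$ such that $\tau(G,W)\ge1$ for all $G\in\GG$: the $W$-random and the
uniformly random tournament on $[k]$ are at total variation distance at most $6\eps$, and
$\sigma(W)\le12\eps$.
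\end{proposition}

\begin{proposition}
\label{prop:local}
Let $H_0=T_a\To C_3\To T_2$, where $a$ is a sufficiently large constant. There exists $\sigma_0>0$
such that $\tau(H_0,W)>1$ whenever $0<\sigma(W)<\sigma_0$.
\end{proposition}

\begin{proposition}
\label{prop:pairs}
For every tournament $M$, the pair formed by $T_5\To M\To T_5$ and $F_5\To M\To F_5$ is
quasirandom-forcing.
\end{proposition}

To prove Proposition~\ref{prop:close}, we replace $W$ by a sample with roughly $2^k$ vertices and take
a union bound over all such samples. Their number of edges, roughly $4^k$, is the source of the
threshold.

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Let $G_1,\dots,G_m$ be the chosen tournaments, and set $\lambda=k/\eps$ and
$N=\lceil k^32^k/\eps^3\rceil$. For a tournament $R$ on $[N]$, let $\tau(P,R)$ be $2^{\binom{|P|}2}$
times the probability that a random injection from $V(P)$ to $[N]$ is an embedding; the value is one
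if $P$ is empty. For a tournament $G$ on $[k]$, define
\[\Phi_R(G)=\sum_{I\subseteq[k]}\lambda^{-|I|}\tau(G-I,R)\qquad\mbox{and}\qquad
\psi_R(G)=(1-\Phi_R(G))_+ .\]
Let $\EE_G$ denote the average over all tournaments on $[k]$. Only an $o(1)$ fraction of them have
twins, and $N^2=o(m)$. Hoeffding's Inequality and the union bound thus show that, with probability at
least $1-2^{N^2}e^{-2\eps^2m}=1-o(1)$, every $R$ satisfies
\begin{equation}
\label{eq:unif}
\EE_G\,\psi_R(G)\le 2\eps+\frac1m\sum_{i=1}^m\psi_R(G_i).
\end{equation}
Assume this, consider $W$ as in the statement, and let $R$ be $W$-random. The total variation
distance in question is $\theta=\EE_G(1-\tau(G,W))_+$. Since $\EE_R\,\tau(P,R)=\tau(P,W)$ and
$\EE_G\,\tau(G-I,W)=1$, Jensen's Inequality gives
\begin{equation}
\label{eq:tv}
\EE_R\EE_G\,\psi_R(G)\ge\theta-\sum_{I\ne\emptyset}\lambda^{-|I|}\ge\theta-2\eps .
\end{equation}

Fix $i$, choose $I$ maximizing $\mu=\lambda^{-|I|}\tau(G_i-I,W)$, and let $P=G_i-I$. Then $\mu\ge1$,
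and the maximality implies that $t(P-J,W)\le(2^k\lambda)^{|J|}t(P,W)$ for all $J\subseteq V(P)$. The
random variable $Z=\lambda^{-|I|}\tau(P,R)/\mu$ has mean one, and $Z\le\Phi_R(G_i)$. To bound its
variance, take two independent random injections $g,g':V(P)\to[N]$, and let $J$ be the set of
vertices that $g'$ maps to the image of $g$. Given $g$ and $g'$, both are embeddings with probability
at most $t(P,W)\,t(P-J,W)$. A fixed $s$-element set is contained in $J$ with probability at most
$(k/N)^s$. Hence,
\[\EE Z^2\le\sum_{s=0}^k\binom ks\left(\frac{k2^k\lambda}{N}\right)^s\le e^{\eps^2}\le1+2\eps^2,\]
and so $\EE_R\,\psi_R(G_i)\le\EE|1-Z|\le2\eps$. Together with \eqref{eq:unif} and \eqref{eq:tv}, this
yields $\theta\le6\eps$.

Finally, encode the directions of the pairs $13$, $14$, $23$ and $24$ by signs. Their product has mean
$\sigma(W)$ in the $W$-random tournament and mean zero in the uniform one, so $\sigma(W)\le2\theta$.
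\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For a tournamenton $W$, let $d(y)=\int U(y,z)\dd z$, $\rho=\int d^2$ and $\rho_-=\int d_-^2$, where
$d_-=\max\{-d,0\}$. Note that $\int d=0$ and $\rho\le\sqrt\sigma$. Expanding the products of the
factors $1+U$ gives
\[\tau(C_3,W)=1-3\rho\qquad\mbox{and}\qquad\tau(T_1\To C_3,W)=1+4\int d^3-3\sigma,\]
because all non-constant terms other than those given by stars and $4$-cycles vanish by the
antisymmetry of $U$. Let $M=T_a\To C_3$ and $n=a+3$. By \eqref{eq:subst}, (A) and the inequality
$f^a\ge1+a(f-1)$, every tournamenton satisfies
\begin{align}
\tau(M,W)&\ge\tau(C_3,W)+a\bigl(\tau(T_1\To C_3,W)-\tau(C_3,W)\bigr)\nonumber\\
&=1-3\rho+a\int d^2(3+4d)-3a\sigma\;\ge\;1-3\rho-a\rho_--3a\sigma.\label{eq:M}
\end{align}

We now view $H_0$ as $T_3$ with $M$ substituted for its source. For $x=(y,y')$, we have
\[\varphi_x(z)=(1+U(z,y))(1+U(z,y'))\in[0,4],\qquad f(x)=1-d(y)-d(y')+K(y,y').\]
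Both expressions are symmetric in $y$ and $y'$, so the factor $L(x)=1+U(y,y')$ in \eqref{eq:subst}
can be replaced by $1$. The function $d$ of $W_x$ is $U\varphi_x/f(x)$. Therefore,
\[f^3\rho(W_x)\le4\|U\varphi_x\|_2^2,\qquad f^3\rho_-(W_x)\le4\|(U\varphi_x)_-\|_2^2,\qquad
f^4\sigma(W_x)\le256\sigma;\]
the last bound follows by using $\varphi_x\le4$ on one side of the $4$-cycle and then on the other.
Applying \eqref{eq:M} to $W_x$, we obtain $\tau(H_0,W)\ge\int f^n-\Lambda$, where
\[\Lambda=\int\Bigl(12f^{n-3}\|U\varphi_x\|_2^2+4af^{n-3}\|(U\varphi_x)_-\|_2^2
+768af^{n-4}\sigma\Bigr)\dd x .\]
In the rest of the proof, the constants in $O(\cdot)$ may depend on $a$.

We first bound $\Lambda$. As $\int(f-1)^2\le6(\rho+\sigma)$, the set where $f>1+1/n$ has measure
$O(\rho+\sigma)$, and the integrand is $O(\sqrt\sigma)$ everywhere. Outside this set, both powers of
$f$ are at most $3$. Furthermore,
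\[U\varphi_x(z)=d(z)-K(z,y)-K(z,y')+\int U(z,z')U(z',y)U(z',y')\dd z'.\]
Each of the last three terms has mean square at most $\sigma$ over $(z,y,y')$; for the last one, the
mean square is $\iint K^3$. So the integrals of $\|U\varphi_x\|_2^2$ and $\|(U\varphi_x)_-\|_2^2$ are at
most $4(\rho+3\sigma)$ and $4(\rho_-+3\sigma)$, respectively. Thus, for a constant $C$ independent of
$a$,
\begin{equation}
\label{eq:loss}
\Lambda\le C(\rho+n\rho_-+n\sigma)+O\bigl(\sqrt\sigma(\rho+\sigma)\bigr).
\end{equation}

We next bound $\int f^n$. Write $f=b(y)b(y')+K_0(y,y')$, where $b=1-d$ and
$K_0(y,y')=K(y,y')-d(y)d(y')$. The kernel $K_0$ is the covariance of $U(\cdot,y)$ and $U(\cdot,y')$, so
its pointwise powers are positive semidefinite. Hence, all terms in the binomial expansion of
$\int f^n$ are non-negative, and
\[\int f^n\ge\Bigl(\int b^n\Bigr)^2+\binom n2\iint\bigl(b(y)b(y')\bigr)^{n-2}K_0(y,y')^2\dd y\dd y'.\]
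The quantity $(1-d)^n-1+nd$ is at least $(n-1)d^2$ and at least $\binom n2d_-^2$. So the first term is
at least $1+(n-1)\rho+\binom n2\rho_-$. In the second term, we integrate only over $B^2$, where
$B=\{y:d(y)\le1/n\}$; there, $(b(y)b(y'))^{n-2}\ge1/8$. The complement of $B$ has measure at most
$n^2\rho$, and $\int K(y,y')^2\dd y'\le\sqrt\sigma$ for every $y$. Consequently,
\[\iint_{B^2}K_0^2\ge\frac12\iint_{B^2}K^2-\rho^2\ge\frac\sigma2-O(\rho\sqrt\sigma).\]
Combining these estimates with \eqref{eq:loss}, we find that $\tau(H_0,W)-1$ is at least
\[(n-1-C)\rho+\left(\binom n2-Cn\right)\rho_-+\left(\frac1{16}\binom n2-Cn\right)\sigma
-O\bigl(\sqrt\sigma(\rho+\sigma)\bigr).\]
If $a$ is large, this is at least $(\rho+\sigma)(1-O(\sqrt\sigma))$, which is positive for small
$\sigma>0$.
\end{proof}

In the two remaining proofs, inclusions are understood up to null sets. A set $Y\subseteq\Omega$ is
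\emph{flat} if $W=1/2$ almost everywhere on $Y^2$. We write $Y^*$ for the set of all $z$ such that
$W(z,y)=1/2$ for almost every $y\in Y$, and $N_x$ for the set where $\varphi_x>0$. Suppose that $Y$ is
flat and has positive measure. By Fubini's Theorem, almost every $x$ with all coordinates in $Y$
satisfies
\begin{equation}
\label{eq:flat}
L(x)=1,\qquad\varphi_x=1\mbox{ on }Y^*\supseteq Y,\qquad\mbox{and}\qquad
N_x=Y^*\mbox{ if $N_x$ is flat.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Suppose that $\tau(\cdot,W)=1$ for both tournaments. By \eqref{eq:subst} and (A), replacing $T_5$ by
$F_5$ at one end cannot increase $\tau$. So $\tau(\cdot,W)=1$ also for $T_5\To M\To F_5$ and
$F_5\To M\To T_5$. Apply \eqref{eq:subst} and (A) to the sink of $T_5\To M\To T_1$. It follows that
$N_x$ is flat for almost every $x$ with $L(x)>0$, and that some flat set $Y$ has positive measure. By
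\eqref{eq:flat}, $N_x=Y^*$ for almost every $x$ with coordinates in $Y$. Hence, $W=0$ almost everywhere
on $Y\times(\Omega\setminus Y^*)$. The same argument for the source of $T_1\To M\To T_5$ shows that
$W=1$ almost everywhere on this set. So the flat set $Y^*$ has measure one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Let $G$ be a tournament with $n=k+1$ vertices such that $G$ and all $G-v$ are twin-free; a random
tournament a.a.s.\ has this property. Exactly $2n$ of the $2^n$ ways of adding a vertex to $G$ create
twins, namely, two ways of forming $G[v\to T_2]$ for each $v$. Let $\GG$ consist of the other
extensions, $G$, all $G-v$, and $G[v_0\to F_5]$ for one vertex $v_0$. The last tournament is twin-free
as both $G$ and $F_5$ are, and $|\GG|\le2^n$.

Suppose that $\tau(\cdot,W)=1$ on $\GG$. Since $\tau(G,W)$ is the average of $\tau(\cdot,W)$ over all
extensions, we have $\sum_v\tau(G[v\to T_2],W)=n$. For each $v$, \eqref{eq:subst} gives
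\[\tau(G[v\to T_2],W)-1=\int Lf^2-2\int Lf+\int L=\int L(f-1)^2,\]
so all these integrals vanish. Take $v=v_0$. Then $1=\int L(x)\tau(F_5,W_x)\dd x$, and by (A), almost
every $x$ with $L(x)>0$ has $f(x)=1$ and a flat set $N_x$. Let $Y$ be one of these sets. By
\eqref{eq:flat}, the set $Y^*$ is flat and its measure is $f(x)=1$.
\end{proof}

\section{Specific constructions}
\label{sec:constr}

By (A), only the ``only if'' implications of Theorems~\ref{thm:random}(i) and~\ref{thm:all}(i) remain.
For each of them, we build tournamentons with one parameter for every prescribed density and apply (D).
This is a many-dimensional form of the intermediate value argument from~\cite{BucLSS21,Han23}.
Throughout the section, $k$ is sufficiently large.

\subsection{Weighted blow-ups}

Each member of $\GG$ will get its own small blow-up. Controlling several densities in this way goes
back to Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79}; see~\cite{KraLPS23} for tournaments. Equal
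weights do not suffice here, since one member may contain another one with many automorphisms. The
\emph{weight} of a map to a vertex-weighted tournament is the product of the weights of the images.

\begin{proposition}
\label{prop:weights}
If $n$ is large, then every $n$-vertex tournament $G$ has positive vertex weights $u(v)$ such that
\begin{enumerate}
\item[(a)] $|\Aut(G)|\prod_vu(v)=2^{-\binom n2}$,
\item[(b)] one weight is $2^{-n/8}$ and the others are at most $2^{1-n/2}$, and
\item[(c)] if $n-\sqrt n\le|P|<n$, then the embeddings of a tournament $P$ in $G$ have total weight at
most $2^{-n/13}\,2^{-\binom{|P|}2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha_v=|\Aut(G-v)|/|\Aut(G)|$. For $v\ne v'$, let $\Gamma_v$ and $\Gamma_{v'}$ be the subgroups
of $\Gamma=\Aut(G-v-v')$ preserving the out-neighborhoods of $v$ and $v'$ in $G-v-v'$. The group
$\Gamma_v$ is the stabilizer of $v$ in $\Aut(G-v')$, so $|\Gamma_v|\ge|\Aut(G-v')|/n$, and likewise for
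$\Gamma_{v'}$. Moreover,
\[|\Gamma_v||\Gamma_{v'}|\le|\Gamma||\Gamma_v\cap\Gamma_{v'}|\le|\Gamma||\Aut(G)|.\]
By (C), $\alpha_v\alpha_{v'}\le n^23^{n/2}$. Hence, there is a vertex $v^*$ such that
$\alpha_v\le n3^{n/4}$ for all $v\ne v^*$. Set $u(v^*)=2^{-n/8}$ and give the other vertices the common
weight determined by (a). By (C), this weight is between $2^{-1-n/2}$ and $2^{1-n/2}$.

Let $s=n-|P|$ and let $I$ be a set of $s$ vertices. By (a), the total weight of the embeddings of $P$
onto $G-I$, multiplied by $2^{\binom{|P|}2}$, is at most
\[\frac{|\Aut(G-I)|}{|\Aut(G)|}\cdot\frac{2^{-s(n-s)}}{\prod_{v\in I}u(v)} .\]
This is at most $3^{n/2}2^{1-7n/8}$ if $I=\{v^*\}$, at most $n3^{n/4}2^{2-n/2}$ if $I$ is another
singleton, and at most $3^{n/2}2^{-s(n/2-s-1)}$ if $2\le s\le\sqrt n$. As $3^{1/2}<2^{0.7925}$, summing
over the at most $n^s$ sets $I$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
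Let $H\ne F_5$ be non-transitive, and take $S$, $\eta$ and $w^p$ from Proposition~\ref{prop:frame}. Let
$G_1,\dots,G_m$ be the members of $\GG$, which we may assume to be pairwise non-isomorphic. Form a
tournament $R$ from disjoint copies of $S,G_1,\dots,G_m$, called \emph{blocks}, by directing the edges
between different blocks independently and uniformly at random. The vertices of $S$ get weight one, and
the other blocks are weighted as in Proposition~\ref{prop:weights}. These blocks have total weight at most
$m2^{1-k/8}\le\eta$.

Fix $i$ and let $r=|G_i|$; note that $m\le2^{r/15}$. For an injection from $V(G_i)$ to $V(R)$, choose a
block receiving the most vertices and call it \emph{main}. Let $s$ be the number of vertices mapped
outside the main block. The injection is \emph{light} if it uses a block with more than $r^3$
vertices, or if $s\le20\log r$ and the main block has more than $r+\sqrt r$ vertices. Injections of the
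first kind have total weight at most $rm2^{1-r^3/8}(|S|+1)^r$. By (b), those of the second kind have
total weight at most
\[\sum_{s\le20\log r}m\,r^s(|S|+1)^s\cdot2r\left((r+\sqrt r)2^{1-(r+\sqrt r)/2}\right)^{r-s-1}
\le 2^{-r^2/2-r^{3/2}/2+O(r\log r)}.\]
So the light injections have total weight $o(2^{-\binom r2})$. By (c), the embeddings that are not
light, have $s=0$ and avoid the block $G_i$ have total weight at most
$m2^{-k/13}2^{-\binom r2}=o(2^{-\binom r2})$.

We next estimate the expected number of embeddings that are not light and have a given $s\ge1$. At most
$M=|S|+mr^3\le2^{r/15+o(r)}$ vertices of $R$ are available to them, and they prescribe at least
$\max\{rs/2,s(r-s)\}$ edges between blocks. If $s>20\log r$, the expectation is at most
\[(m+1)\,r^{3r}(rM)^s\,2^{-rs/2}\le2^{-rs/4}.\]
If $s\le20\log r$, then the main block is not $S$ and has at most $r+\sqrt r$ vertices. We choose this
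block, the image in it, and an isomorphism onto the image. By (C), the expectation is at most
\[m\,(2r)^{\sqrt r+s}\,3^{r/2}\,(rM)^s\,2^{-s(r-s)}\le2^{(2/15+0.7925-1+o(1))r}.\]
The sum over all $s\ge1$ is at most $2^{-r/14}$. Since $m2^{-k/14}<1$, we can fix $R$ with no such
embedding for any $i$. In this $R$, the embeddings of $G_i$ avoiding the block $G_i$ have total weight
less than $2^{-\binom{|G_i|}2}$ for every $i$.

For $p\in[0,1]^{m+1}$, let $W_p$ have one part for each vertex of $R$. The part of a vertex $v$ of $G_i$
has measure $p_iu(v)$. If $q\le\eta$ is the sum of these measures, the part of $a\in V(S)$ has measure
$(1-q)w^{p_0}_a$. The parts are intervals; the edges between them follow $R$, and the edges inside them
follow the linear order. If a part contains several points of a sample, then two consecutive ones are
twins. Hence, $t(G_i,W_p)$ is the sum, over the embeddings of $G_i$ in $R$, of the products of the
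measures of the parts used. It follows that $\tau(G_i,W_p)<1$ if $p_i=0$, and (a) gives
$\tau(G_i,W_p)\ge1$ if $p_i=1$. Proposition~\ref{prop:frame} gives the same for $H$ and $p_0$. By (D),
there is $p$ such that $\tau(\cdot,W_p)=1$ on $\{H\}\cup\GG$, and clearly $W_p\not\equiv1/2$.
\end{proof}

\subsection{Tournamentons with switchable edges}

There is room for only about $2^{k/2}$ disjoint blow-ups of the size used above. To reach
$4^{k-o(k)}$, we let all members of $\GG$ share the same points and reserve only edges for each of them.

\begin{proposition}
\label{prop:switch}
Let $G_1,\dots,G_m$ be chosen as in Theorem~\ref{thm:random} with $m\le4^{k-5\sqrt{k\log k}}$. A.a.s.\
there are regular tournamentons $Q_p$, $p\in[0,1]^m$, depending continuously on $p$ in the $L^1$-norm,
such that for every $i\in[m]$,
\begin{enumerate}
\item[(a)] $\tau(G_i,Q_p)\ge k^{k/2}$ whenever $p_i=1$, and
\item[(b)] $\sum_{v\in[k]}\tau(G_i-v,Q_p)\le k^24^k$ whenever $p_i=0$.
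\end{enumerate}
\end{proposition}

\begin{proof}
Set $j=\lceil2\sqrt{k\log k}\,\rceil$, $h=k-j$, $J=[k]\setminus[h]$ and $\delta=k^{-2}$; then
$m\le4^{h-j}$. At least half of all tournaments on $[k]$ are twin-free. So the expectation of a
non-negative function of $G_i$ is at most twice its expectation for a uniformly random tournament. The
underlying space of $Q_p$ consists of two probability spaces $X$ and $Y$, each scaled to measure $1/4$,
and an atom $z$ of measure $1/2$.

The space $X$ carries the universal tournament of Moon~\cite{Moo68}. Assign each pair of elements of
$[h]$ to one of its two elements, its \emph{owner}, so that every element owns at least $h/2-1$ pairs.
Let $X_v$ be the set of all orientations of the pairs owned by $v$. The space $X$ is the disjoint union
of the sets $X_v$, each with the uniform measure of total mass $1/h$. For $u\ne v$, the edge between a
point of $X_u$ and a point of $X_v$ is directed as the point belonging to the owner of $\{u,v\}$
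prescribes. Inside each $X_v$, we set $Q_p=1/2$. The tournament $G_i$ determines a point
$a_i(v)\in X_v$ for each $v\in[h]$, and the set $B_i$ of these points induces a copy of $G_i-J$. For
$i\ne\ell$, the probability that $|B_i\cap B_\ell|\ge10$ is at most $4h^{10}2^{-10(h/2-1)}$. As
$m^2\le2^{4h}$, a.a.s.
\begin{equation}
\label{eq:inter}
|B_i\cap B_\ell|\le9\quad\mbox{for all }i\ne\ell .
\end{equation}

Let $Y=\{0,1\}^X\times(J\times[0,1])^m$ with the uniform measure. A point $y\in Y$ consists of a
function $\pi_y:X\to\{0,1\}$ and, for each $i$, a \emph{role} $r_i(y)\in J$ and a number $\xi_i(y)$. Set
$Q_p(y,a)=\pi_y(a)$ for $a\in X$. Let $A_i$ be the set of all $y$ that are joined to
$a_i(1),\dots,a_i(h)$ in the same way as $r_i(y)$ is joined to $1,\dots,h$ in $G_i$. Its measure in $Y$
is $2^{-h}$. For $y,y'\in Y$, we set $Q_p(y,y')=1/2$ unless there is exactly one $i$ with $y,y'\in A_i$
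and this $i$ satisfies
\[r_i(y)\ne r_i(y')\qquad\mbox{and}\qquad\xi_i(y),\xi_i(y')<\delta p_i .\]
In that case, the edge between $y$ and $y'$ is directed as the edge between their roles in $G_i$.

Finally, $Q_p(z,z)=1/2$, and for $x\in X\cup Y$, we let $Q_p(z,x)$ be the average of $Q_p(x,\cdot)$ over
$X\cup Y$. This makes $Q_p$ regular. The dependence on $p$ is continuous, and $Q_0$ does not depend on
$G_1,\dots,G_m$.

To prove (a), assume \eqref{eq:inter}. Map each $v\in[h]$ to $a_i(v)$, and each $v\in J$ to a random
point $y_v\in A_i$ with $r_i(y_v)=v$ and $\xi_i(y_v)<\delta$. Such points form a set of measure
$\delta2^{-h}/j$ in $Y$. The points $y_v$ are independent, and each lies in a given $A_\ell$,
$\ell\ne i$, with probability at most $2^{9-h}$. So with probability at least
$1-j^2m4^{9-h}\ge1/2$, no two of them lie in a common $A_\ell$ with $\ell\ne i$. If this happens and
$p_i=1$, we get a copy of $G_i$. Since $\binom k2=\binom h2+hj+\binom j2$,
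\begin{align*}
\tau(G_i,Q_p)&\ge\frac12\cdot2^{\binom k2}\cdot(4h)^{-h}2^{-\binom h2}
\left(\frac{\delta2^{-h}}{4j}\right)^j\\
&\ge\frac12\cdot2^{\binom j2}(4k)^{-k}\delta^j=k^{k-o(k)} .
\end{align*}

To prove (b), fix $i$ and all $G_\ell$ with $\ell\ne i$. Call a pair $y,y'\in Y$ \emph{exposed} if there
is exactly one $\ell\ne i$ with $y,y'\in A_\ell$ and this $\ell$ satisfies
$\xi_\ell(y),\xi_\ell(y')<\delta$. Define a function $Q^+$ by modifying $Q_0$ in two ways. Set
$Q^+(y,y')=1$ if the pair is exposed and $G_\ell$ has an edge from $r_\ell(y)$ to $r_\ell(y')$, and add
$\delta$ to the values at $(y,z)$ and $(z,y)$ for all $y\in Y$. Each $y$ forms an exposed pair with at
most a $\delta$ fraction of $Y$. Hence, $Q_p\le Q^+$ for all $p$ with $p_i=0$.

The function $Q^+$ does not depend on $G_i$. Define $\tau(\cdot,Q^+)$ by the same formula as for
tournamentons. If $P$ is a uniformly random tournament on $k-1$ vertices, then
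\[\EE_P\,\tau(P,Q^+)=\int\prod_{u<v}\bigl(Q^+(x_u,x_v)+Q^+(x_v,x_u)\bigr)\dd x
\le(1+2\delta)^{k^2/2}\,\EE(3/2)^D,\]
where $D$ is the number of exposed pairs among $k-1$ independent random points.

We claim that $\EE(3/2)^D=O(1)$. Reveal everything about the points except for the numbers $\xi_\ell$.
Take a maximal collection of disjoint $6$-tuples of the points such that each tuple is contained in
some $A_\ell$, $\ell\ne i$. It has $s$ members with probability at most $(k^6m2^{-6h})^s$, and then at
most $6ks$ pairs meet its members. Each $A_\ell$, $\ell\ne i$, contains at most five of the other
points. Group the pairs of these points that can become exposed by their index $\ell$. There are at
most $k^2$ groups, each with at most ten pairs. The groups behave independently, and each contains an
exposed pair with probability at most $10\delta^2$. Therefore,
\[\EE(3/2)^D\le\bigl(1+10\delta^2(3/2)^{10}\bigr)^{k^2}
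\sum_{s\ge0}\bigl(k^6m\,2^{-6h}(3/2)^{6k}\bigr)^s=O(1),\]
because $m\le4^k$, $h=k-o(k)$ and $4\cdot(3/4)^6<1$.

So the expectation of $\sum_v\tau(G_i-v,Q^+)$ over $G_i$ is $O(k)$. By Markov's Inequality, (b) fails
for a given $i$ with probability $O(4^{-k}/k)$, and the union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(i)]
A set of vertices is a \emph{module} if each vertex outside it is joined to all its elements in the
same direction. No $G_i$ has a module of size two, and the probability that some $G_i$ has a module of
size between $3$ and $k-2$ is at most
\[2m\sum_{s=3}^{k-2}\binom ks2^{-(s-1)(k-s)}=O(mk^34^{-k})=o(1).\]
We may thus assume that there is no such module and that the tournamentons from
Proposition~\ref{prop:switch} exist.

Suppose first that $H\ne F_5$ is non-transitive and $|H|\ge4$, and apply Proposition~\ref{prop:frame}.
For $p_0\in[0,1]$ and $p\in[0,1]^m$, define $W$ as follows. It has a part of measure
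$(1-\eta)w^{p_0}_a$ for each $a\in V(S)$; these parts are joined according to $S$, and $W=1/2$ inside
each of them. One more part, of measure $\eta$, carries $Q_p$, and all edges between this part and the
others are directed away from it. Altogether, there are $N=|S|+1$ parts, each of measure at most $1/10$.

If $p_i=1$, then $\tau(G_i,W)\ge\eta^kk^{k/2}>1$. Suppose that $p_i=0$. In any copy of $G_i$, the
vertices lying in the same part form a module. As $k>N$, some part contains at least two vertices, and
so at least $k-1$ of them. Hence,
\[\tau(G_i,W)\le2^{k-1}10^{1-k}\sum_{v\in[k]}\bigl(\tau(G_i-v,Q_p)+N\bigr)
\le5^{1-k}(k^24^k+kN)<1 .\]
By Proposition~\ref{prop:frame} and (D), some choice of $p_0$ and $p$ gives $\tau(\cdot,W)=1$ on
$\{H\}\cup\GG$. Since $W\not\equiv1/2$, this family is not quasirandom-forcing.

If $|H|\le3$, we use eleven parts of equal measure joined according to a regular tournament, with $Q_p$
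in one part and the constant $1/2$ in the others. Then $W$ is regular, so $\tau(H,W)=1$ for every $p$
by (A). The two estimates on $\tau(G_i,W)$ hold with $\eta=1/11$ and $N=11$, and we conclude using (D)
as before.
\end{proof}

\end{document}
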